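\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{mthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Groups generated by root unipotents]{Arithmeticity of groups generated by root unipotents: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge3$ and nonzero rational numbers $q_{ij}$, Hao proved that the elementary matrices $E_{ij}(q_{ij})$ generate, up to diagonal conjugation, a finite-index subgroup of some $\SL(n,\Z[\frac1N])$. We give a short proof, with closed formulas for $N$ and for the conjugating matrix. It uses row operations and Schur's theorem on groups whose center has finite index, and no theorem about arithmetic groups.

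We also reprove Hao's arithmeticity criterion in rank one, quoting only Dirichlet's theorem on primes in progressions.
\end{abstract}
\maketitle

\section{Introduction}

In higher rank, a group containing enough unipotent elements tends to be arithmetic. For integral elementary matrices this goes back to Vaserstein \cite{Va73} and Tits \cite{Ti76}, and general algebraic groups were treated by Raghunathan \cite{Ra92} and Venkataramana \cite{Ve94}. Recently Hao \cite{Ha26} considered elementary matrices with rational entries.

Write $E_{ij}(x)=I_n+xe_{ij}$ for $i\ne j$. Given a family $Q=(q_{ij})_{i\neq j}$ of nonzero rational numbers, put
\[
\Gamma(Q)=\langle E_{ij}(q_{ij}):i\ne j\rangle .
\]
A \textbf{path} from $i_0$ to $i_k$ is a sequence of distinct indices $i_0,\dots,i_k$. Its \textbf{weight} is $q_{i_0i_1}\cdots q_{i_{k-1}i_k}$, or $1$ if $k=0$. When $k\geq1$, returning to $i_0$ closes the path to a \textbf{cycle}, of weight $q_{i_0i_1}\cdots q_{i_{k-1}i_k}q_{i_ki_0}$. There are finitely many paths and cycles. The following is the main theorem of \cite{Ha26}, with $N$ and $g$ in closed form.

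\begin{mthm}\label{thm:higher}
Let $n\ge3$. Let $N$ be the least common denominator of the weights of the cycles. Let $d_j$ be the positive generator of the additive group spanned by the weights of the paths from $1$ to $j$, and let $g=\diag(d_1,\dots,d_n)$. Then $g\Gamma(Q)g^{-1}$ is a subgroup of finite index in $\SL(n,\Z[\frac1N])$. Thus $\Gamma(Q)$ is $S$-arithmetic.
\end{mthm}

The proof in \cite{Ha26} finds $N$ by an iterative reduction of $Q$, and $g$ by solving systems of difference constraints. It then combines Tits's theorem with a rigidity theorem, originating with Venkataramana, for groups that contain an arithmetic group. A second route can be assembled from earlier work. Dryaeva, Koibaev and Nuzhin \cite{DKN17} showed that an elementary net of nonzero subgroups of $\Q$, of order $n\geq3$, is diagonally conjugate to a net of ideals in a subring. One can then apply the Vaserstein--Tits theorem over that subring. Both routes rest on the Vaserstein--Tits theorem. Its usual proof has two parts: a factorization of conjugates of elementary matrices (see Nica \cite{Ni15} for a short account), and the results of \cite{Me65,BMS67} obtained with Mennicke symbols.

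Our proof quotes none of these results. Two short lemmas show that $g\Gamma(Q)g^{-1}$ lies in $G=\SL(n,\Z[\frac1N])$ and contains all elementary matrices of some level $m$. We then take the commutators of generators of $G$ with matrices congruent to $I_n$ modulo $m^4$. They generate a subgroup $K$ which is normal for formal reasons, and one row reduction places $K$ inside $g\Gamma(Q)g^{-1}$. The quotient $G/K$ is perfect and its center has finite index, so it is finite.

The ingredients have clear precedents. The first two lemmas are an explicit special case of \cite{DKN17}, and cycles are used to detect the primes dividing $N$ in \cite{Ha26}. Obtaining centrality by row reduction is Bass's stable range argument \cite[\S4]{Ba64}, and passing from centrality to finiteness is a familiar step in the congruence subgroup problem. The simplification comes from working with $K$, which makes both the factorization and the symbols unnecessary.

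We next turn to rank one. Let $q=\frac st\neq0$ be in lowest terms, with $t>0$, and set
\[
A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
B_q=\begin{pmatrix}1&0\\q&1\end{pmatrix},\qquad
\Gamma_q=\langle A,B_q\rangle .
\]
This group lies in the group $\Gamma_1^{(t)}(s)$ of matrices in $\SL(2,\Z[\frac1t])$ that are upper unitriangular modulo $s$. Equality is conjectured for $|q|<4$; see \cite{NB23,Ha26}. Let $U_q$ be the group of upper triangular elements of $\Gamma_q$. Hao proved the following criterion.

\begin{mthm}\label{thm:rankone}
Suppose that $q\notin\Z$, or that $q=\pm1,\pm2$. Then $\Gamma_q=\Gamma_1^{(t)}(s)$ if and only if $U_q\ne\langle A\rangle$.
\end{mthm}

This covers the range $0<|q|<4$, $q\neq\pm3$, of \cite{Ha26}. The proof there uses the arithmeticity theorem of \cite{Ve94}, a lattice criterion in products of real and $p$-adic groups, and Serre's congruence subgroup theorem \cite{Se70}. We deduce the criterion from one matrix identity and a generation theorem of Vaserstein, and we prove the required case of the latter.

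Section~\ref{sec:prelim} fixes notation and states the two classical theorems we quote. Section~\ref{sec:higher} contains the whole proof of Theorem~\ref{thm:higher}. Section~\ref{sec:rankone}, which is independent of it, proves Theorem~\ref{thm:rankone}. We do not revisit the further results of \cite{Ha26}, such as the congruence description of $\Gamma(Q)$ and the applications of the two theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Elementary and congruence subgroups}
Let $R=\Z[\frac1N]$ with $N\ge1$. This ring is Euclidean, so $\SL(n,R)$ is generated by elementary matrices. For a positive integer $m$, put
\[
F(m)=\langle E_{ij}(x):x\in mR,\ i\neq j\rangle,\qquad
C(m)=\ker\bigl(\SL(n,R)\to\SL(n,R/mR)\bigr).
\]
Then $F(m)\le C(m)$, and $C(m)$ is normal of finite index in $\SL(n,R)$. With the convention $[a,b]=aba^{-1}b^{-1}$,
\begin{equation}\label{eq:comm}
\begin{aligned}
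{}[E_{ik}(x),E_{kj}(y)]&=E_{ij}(xy)&&\text{if $i,j,k$ are distinct},\\
[E_{ij}(x),E_{kl}(y)]&=I_n&&\text{if $j\ne k$ and $i\ne l$}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:coprime}
If $a\ne0$ and $J$ is an ideal with $aR+bR+J=R$, then some element of $b+J$ is coprime to $a$ in $R$.
\end{lemma}
\begin{proof}
Write $J=cR$ and take $b+rc$, where $r$ is the product of the primes of $R$ dividing $a$ but not $b$.
\end{proof}

\subsection{Two classical theorems}
The first is used only in Section~\ref{sec:higher}, and the second only in Section~\ref{sec:rankone}.

\begin{theorem}[{Schur; see \cite[10.1.4]{Ro96}}]\label{thm:schur}
If the center of a group has finite index, then its commutator subgroup is finite.
\end{theorem}

\begin{theorem}[Dirichlet]\label{thm:dirichlet}
Every invertible residue class modulo a positive integer contains infinitely many primes.
\end{theorem}

\section{Proof of Theorem~\ref{thm:higher}}\label{sec:higher}

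Let $n\geq3$, let $N$ and $g$ be as in the theorem, and put $R=\Z[\frac1N]$ and $G=\SL(n,R)$.

\subsection{The conjugation and the root subgroups}

\begin{lemma}\label{lem:upper}
We have $g\Gamma(Q)g^{-1}\le G$.
\end{lemma}
\begin{proof}
Since $gE_{ij}(x)g^{-1}=E_{ij}(d_ix/d_j)$, we need $d_iq_{ij}\in d_jR$. Let $w$ be the weight of a path from $1$ to $i$. If the path avoids $j$, then $wq_{ij}$ is the weight of a path from $1$ to $j$. If it passes through $j$, then $wq_{ij}$ is the weight of such a path times the weight of a cycle. Either way $wq_{ij}\in d_jR$, and $d_i$ is an integer combination of these $w$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $F(m)\le g\Gamma(Q)g^{-1}$ for some $m\geq1$.
\end{lemma}
\begin{proof}
The additive groups $X_{ij}=\{x\in\Q:E_{ij}(x)\in\Gamma(Q)\}$ are nonzero, so it suffices to show that they are $R$-modules.

Fix a prime $p\mid N$ and put $a_{ij}=\inf v_p(X_{ij})\in\Z\cup\{-\infty\}$. By \eqref{eq:comm},
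\begin{equation}\label{eq:triangle}
a_{ij}\le a_{ik}+a_{kj}
\end{equation}
for distinct $i,j,k$. Suppose that all the $a_{ij}$ are finite. Then
\[
a_{ik}\le a_{ij}+a_{jk}\le a_{ij}+a_{ji}+a_{ik}
\]
gives $a_{ij}+a_{ji}\ge0$. So, setting $a_{ii}=0$, we have \eqref{eq:triangle} for all triples. As $a_{ij}\le v_p(q_{ij})$, the weight of every cycle then has nonnegative valuation, contradicting $p\mid N$. Hence some $a_{ij}$ is $-\infty$. By \eqref{eq:triangle} this value spreads along rows and columns, so $a_{ij}=-\infty$ for all $i\ne j$.

Now let $0\neq x\in X_{ij}$ and $r\in R$. For every prime $p$ there is a nonzero $y\in X_{ij}$ with $v_p(y)\le v_p(rx)$: we have just shown this for $p\mid N$, and otherwise $y=x$ will do. The denominator of $rx/y$ is prime to $p$ and lies in the ideal $\{k\in\Z:krx\in X_{ij}\}$. This ideal is therefore $\Z$, and $rx\in X_{ij}$.
\end{proof}

\subsection{Finite index}
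It remains to show that $F(m)$ has finite index in $G$.

\begin{lemma}\label{lem:reduce}
Let $M$ be a positive integer that is not a unit of $R$. Every $\gamma\in C(M^2)$ is a product $f\delta$ with $f\in F(M)$ and $\delta=\smat{\delta'}001\in C(M)$, where $\delta'\in\SL(n-1,R)$.
\end{lemma}
\begin{proof}
Left multiplication by $F(M)$ allows us to add an $MR$-multiple of one row to another, and keeps us in $C(M)$. Let $a_1,\dots,a_n$ be the entries of the last column. Then $a_n\in1+M^2R$ is nonzero, and $a_n,a_1,Ma_2,\dots,Ma_{n-1}$ generate the unit ideal. By Lemma~\ref{lem:coprime} we can make $a_1$ coprime to $a_n$, changing only the first row. Now $M-a_2\in MR=Ma_1R+Ma_nR$, so we can make $a_2=M$. Adding $(1-a_n)/M$ times the second row to the last makes $a_n=1$, and we use this entry to clear $a_1,\dots,a_{n-1}$. The matrix has become
\[
\begin{pmatrix}\delta'&0\\w&1\end{pmatrix}
=\begin{pmatrix}I&0\\w\delta'^{-1}&1\end{pmatrix}
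\begin{pmatrix}\delta'&0\\0&1\end{pmatrix},
\]
and the first factor lies in $F(M)$.
\end{proof}

\begin{proposition}\label{prop:index}
For every $m\ge1$, the group $F(m)$ has finite index in $G$.
\end{proposition}
\begin{proof}
Replacing $m$ by a multiple, assume that it is not a unit of $R$. Let $\mathcal E$ be the set of matrices $E_{in}(x)$ and $E_{ni}(x)$ with $i<n$ and $x\in R$. It is closed under inversion. By \eqref{eq:comm}, it generates $G$, and $G$ is perfect. Define
\[
K=\bigl\langle\,[e,\gamma]:e\in\mathcal E,\ \gamma\in C(m^4)\,\bigr\rangle\le C(m^4).
\]
For $\kappa\in K$ and $e\in\mathcal E$ we have $e\kappa e^{-1}=[e,\kappa]\kappa\in K$, so $K$ is normal in $G$. By construction, $C(m^4)/K$ is a central subgroup of finite index in the perfect group $G/K$. Theorem~\ref{thm:schur} shows that $G/K$ is finite.

We finish by showing that $K\le F(m)$. First, for $e=E_{kl}(x)\in\mathcal E$,
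\begin{equation}\label{eq:conj}
eF(m^2)e^{-1}\le F(m).
\end{equation}
Indeed, \eqref{eq:comm} shows that $e$ conjugates $E_{ij}(mR)$ into $F(m)$ whenever $(i,j)\ne(l,k)$. The remaining generators are $E_{lk}(m^2r)=[E_{lj}(m),E_{jk}(mr)]$, with $j$ a third index, so they too are conjugated into $F(m)$.

Given $\gamma\in C(m^4)$, write $\gamma=f\delta$ by Lemma~\ref{lem:reduce} with $M=m^2$. Then
\[
[e,\gamma]=(efe^{-1})\,[e,\delta]\,f^{-1}.
\]
The outer factors lie in $F(m)$, by \eqref{eq:conj}. The middle factor lies in $C(m^2)$ and has block form $\smat I*01$ or $\smat I0*1$, so it lies in $F(m^2)$. Thus $[e,\gamma]\in F(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Lemmas~\ref{lem:upper} and~\ref{lem:lower} give $F(m)\le g\Gamma(Q)g^{-1}\le G$. Apply Proposition~\ref{prop:index}.
\end{proof}

\begin{remark}
Hao also allows the parameters to be nonzero fractional ideals of a ring of algebraic integers $\mathcal O$. Let $S$ be the set of primes at which the weight of some cycle has negative valuation, and take $R=\mathcal O_S$. Our argument then needs one further input, namely that elementary matrices generate $\SL(n,R)$ for $n\geq3$ \cite{BMS67}. Lemma~\ref{lem:coprime} holds by the Chinese remainder theorem, and Lemma~\ref{lem:lower} is proved with the $\mathcal O$-modules $X_{ij}=\{x:E_{ij}(x\mathcal O)\subseteq\Gamma(Q)\}$. With $d_j$ the sum of the weights of the paths from $1$ to $j$, the proof of Lemma~\ref{lem:upper} shows that $\Gamma(Q)$ preserves the lattice of row vectors $\bigoplus_j d_jR$. So $\Gamma(Q)$ is commensurable with $\SL(n,R)$, and $g$ exists whenever the ideals $d_jR$ are principal.
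\end{remark}

\section{Proof of Theorem~\ref{thm:rankone}}\label{sec:rankone}

Now $n=2$. We abbreviate $x(r)=E_{12}(r)$, $y(r)=E_{21}(r)$ and $h(u)=\diag(u,u^{-1})$.

\subsection{Step 1: generators for a congruence subgroup}
Fix $N\ge2$ and $R=\Z[\frac1N]$. For positive integers $k,l$, the group $E(k,l)=\langle x(kR),y(lR)\rangle$ is contained in the group
\[
G(k,l)=\left\{\smat abcd\in\SL(2,R): b\in kR,\ c\in lR,\ a,d\in1+klR\right\}.
\]
Note that $E(m,m)=F(m)$ and $C(m^2)\le G(m,m)$.

\begin{proposition}\label{prop:vas}
For every $s\ge1$ we have $E(1,s)=G(1,s)$.
\end{proposition}

This is a case of a theorem of Vaserstein \cite{Va72}, whose proof was completed by Liehl \cite{Li81}. A reader who accepts it may go to Step~2. Our proof streamlines Vaserstein's (see also \cite{Mo07}). It borrows the centrality argument of Lemma~\ref{lem:central} from the method of \cite{Ra92,Ve94,Ve22}, and the use of primes congruent to $-1$ from \cite{Me65,BMS67}.

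Two elements of $G(k,l)$ with the same first column differ by a right factor in $x(kR)$. In particular $h(u)\in E(k,l)$ for every unit $u\in1+klR$, because $E(k,l)$ moves its first column by $(u,0)\mapsto(u,l)\mapsto(1,l)\mapsto(1,0)$.

\begin{lemma}\label{lem:dense}
Let $\gamma\in G(k,l)$ and $M\ge1$. The coset $E(k,l)\gamma$ contains a matrix with upper left entry $-p$, where $p$ is a prime and $p\equiv-1\pmod M$ in $\Z$. It also contains an element of $C(M)$.
\end{lemma}
\begin{proof}
We may assume that $klN$ divides $M$ in $\Z$ and that $M$ is not a unit of $R$. Let $(a,lc)$ be the first column of $\gamma$. Multiplying on the left by an element of $y(lR)$, we make $c$ coprime to $M$ (Lemma~\ref{lem:coprime}). Then $R/cR=\Z/c_1\Z$ with $c_1$ prime to $M$. Theorem~\ref{thm:dirichlet} gives a prime $p\equiv-1\pmod M$ with $p+a\in cR$. As also $p+a\in klR$, we have $p+a\in klcR$, so an element of $x(kR)$ changes $a$ into $-p$. This entry is $1$ modulo $M$. Further factors from $y(lR)$ and then $x(kR)$ clear the two off-diagonal entries modulo $M$.
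\end{proof}

\begin{lemma}\label{lem:commens}
For $\rho\in\SL(2,\Q)$ and $m\ge1$, there is $M$ with $\rho F(M)\rho^{-1}\le F(m)$.
\end{lemma}
\begin{proof}
Since $x(MR)$ and $y(MR)$ are conjugate by $\smat0{-1}10$, it suffices to find, for every $\rho=\smat abcd$, an $M$ with $x(MR)\le\rho^{-1}F(m)\rho$. If $ac=0$, then $\rho x(r)\rho^{-1}$ is $x(a^2r)$ or $y(-c^2r)$, and this is clear. Otherwise
\[
\rho=y(c/a)\,h(a)\,x(b/a)=x(a/c)\smat0{-1/c}c0x(d/c).
\]
Choose a power $u>1$ of $N$ such that $u-1$, $(u-1)c/a$ and $(u-1)a/c$ lie in $m^2R$. Put $\lambda=u^2-1$, so that $x(\lambda z)h(u)=x(-z)h(u)x(z)$. The two factorizations give
\begin{align*}
\rho\,x(\lambda b/a)h(u)\,\rho^{-1}&=y(\lambda u^{-2}c/a)\,h(u)\in F(m),\\
\rho\,x(\lambda d/c)h(u)\,\rho^{-1}&=x(\lambda u^{-2}a/c)\,h(u)^{-1}\in F(m).
\end{align*}
Taking the quotient, we see that $\rho^{-1}F(m)\rho$ contains $x(\frac{\lambda}{ac})$. Conjugating by powers of $x(\lambda b/a)h(u)$, we see that it contains $x(u^{2i}\frac{\lambda}{ac})$ for all $i\in\Z$, and hence $x(\frac\lambda{ac}R)$.
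\end{proof}

\begin{lemma}\label{lem:central}
For $\sigma\in\SL(2,\Q)$ and $m\ge1$, there is $M$ with $[\sigma,C(M)]\subseteq F(m)$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of $\sigma$ having this property for all $m$. A rational matrix conjugates $C(M')$ into a given $C(M)$ once $M'$ is sufficiently divisible. Hence Lemma~\ref{lem:commens} and the identities
\begin{gather*}
[\sigma\tau,\gamma]=[\sigma,\tau\gamma\tau^{-1}][\tau,\gamma],\qquad
[\sigma^{-1},\gamma]=[\sigma,\sigma^{-1}\gamma\sigma]^{-1},\\
[\rho\sigma\rho^{-1},\gamma]=\rho[\sigma,\rho^{-1}\gamma\rho]\rho^{-1}
\end{gather*}
show that $\Sigma$ is a normal subgroup. It is enough to prove that $h=h(N)\in\Sigma$, since the elements $[h,x(r)]=x((N^2-1)r)$, $r\in\Q$, normally generate $\SL(2,\Q)$.

We first show that $h$ normalizes each double coset $D$ of $F(M)$ in $G(M,M)$. As $h$ normalizes both groups, it permutes these double cosets. Let $J\le\Z$ consist of the $j$ with $h^jDh^{-j}=D$. Given $L\geq1$, Lemma~\ref{lem:dense} provides $\gamma\in D$ with first column $(-p,c)$, where $p\equiv-1\pmod{2NL}$ is prime. Put $j=(p-1)/2$. Then $r=c(1-N^{-2j})/p$ lies in $MR$ by Fermat's little theorem, and $h^j\gamma h^{-j}$ has the same first column as $y(r)\gamma$. So $j\in J$, and $j\equiv-1\pmod L$. Since $L$ is arbitrary, $J=\Z$.

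Now let $\gamma\in C(m^2)$. Choose a multiple $M$ of $m$ with $\gamma F(M)\gamma^{-1}\le F(m)$, and choose $\gamma'\in F(m)\gamma\cap C(M^2)$ by Lemma~\ref{lem:dense}. Then
\[
h\gamma h^{-1}\in F(m)\,h\gamma'h^{-1}\subseteq F(m)\gamma'F(M)=F(m)\gamma F(M)=F(m)\gamma .
\]
Thus $[h,C(m^2)]\subseteq F(m)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vas}]
Write $E=E(1,s)$ and $G=G(1,s)$. If $\sigma\in\SL(2,\Q)$, and $E$ contains both $E(k,l)$ and $\sigma E(k,l)\sigma^{-1}$, then
\begin{equation}\label{eq:invariant}
\sigma\gamma\sigma^{-1}\in E\gamma\qquad\text{for all }\gamma\in G(k,l).
\end{equation}
Indeed, Lemmas~\ref{lem:dense} and~\ref{lem:central} give $\gamma=e\gamma'$ with $e\in E(k,l)$ and $[\sigma,\gamma']\in F(s)\leq E$, and $\sigma\gamma\sigma^{-1}=(\sigma e\sigma^{-1})[\sigma,\gamma']e^{-1}\gamma$.

Taking $\sigma\in E$ and $(k,l)=(1,s)$ shows that $E$ is normal in $G$. For coprime $a\in1+sR$ and $c\in sR$, let $\{a,c\}\in G/E$ be the class of any matrix with first column $(a,c)$. It is unchanged if we alter $a$ modulo $cR$, or $c$ modulo $saR$. Moreover, for a positive integer $z$,
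\begin{equation}\label{eq:square}
\{a,z^2c\}=\{a,c\}\qquad\text{if }a\in1+sz^2R .
\end{equation}
To see this, complete $(a,c)$ to a matrix $\smat a{z^2b}cd\in G(z^2,s)$ and apply \eqref{eq:invariant} with $\sigma=h(z)^{-1}$.

Fix $a=-p$, where $p\equiv-1\pmod{4sN}$ is prime. Then $\psi(c)=\{a,c\}$ depends only on $c$ modulo $p$, so it defines a function on $\mathbb F_p^\times$. We have $\psi(\pm1)=\{a,\pm(1-a)\}=\{1,\pm(1-a)\}=1$. Let $c,c'\in sR$ be prime to $p$, and put $\delta=c'-c$. Applying $\smat abcd^{-1}$ to the column $(a,c')$ gives
\[
\psi(c)^{-1}\psi(c')=\{1-b\delta,\,a\delta\}\qquad\text{for any $b\in R$ with }bc\equiv-1\pmod p.
\]
Given $z$ prime to $p$, choose $b$ with $bz^2c\equiv-1\pmod p$. Using this formula twice, together with \eqref{eq:square}, we get
\[
\psi(z^2c)^{-1}\psi(z^2c')=\{1-bz^2\delta,\,z^2a\delta\}=\{1-bz^2\delta,\,a\delta\}=\psi(c)^{-1}\psi(c').
\]
For $c\equiv1\pmod p$ this reads $\psi(z^2c')=\psi(z^2)\psi(c')$. So $\psi$ is a homomorphism on the squares, and $\psi(-z^2)=\psi(z^2)$. As $p\equiv3\pmod4$, every element of $\mathbb F_p^\times$ has the form $\pm z^2$. Hence $\psi(c)^{(p-1)/2}=1$ for all $c$.

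By Lemma~\ref{lem:dense}, for each $L\geq1$ a given element of $G/E$ can be written as $\{-p,c\}$ with $p\equiv-1\pmod{4sNL}$. Its order then divides $(p-1)/2$, which is prime to $L$. So the order is finite and prime to every $L$, and $G/E$ is trivial.
\end{proof}

\subsection{Step 2: the criterion}

Since $\Gamma_{-q}=\Gamma_q$, assume that $s>0$. Put $X=\{r\in\Q:x(r)\in\Gamma_q\}$, an additive group containing $\Z$. The rescaling in the next lemma and the proof below that $X\ne\Z$ follow \cite{Ha26}.

\begin{lemma}\label{lem:denominator}
If $X$ contains a fraction with reduced denominator $N\ge2$, then $\Gamma_q$ contains the subgroup $G(1,s)$ of $\SL(2,\Z[\frac1N])$.
\end{lemma}
\begin{proof}
Since $\Z\subseteq X$, we have $\frac1N\in X$. Conjugation by $\diag(\frac1N,1)$ sends $A$ to $x(\frac1N)$ and $B_q$ to $B_q^N$, so it maps $\Gamma_q$ into itself. Thus $\frac1NX\subseteq X$, and $\Z[\frac1N]\subseteq X$. Conjugation by $\smat01q0$ interchanges $x(r)$ and $y(qr)$, and therefore preserves $\Gamma_q$. So $\Gamma_q$ contains $y(qX)\supseteq y(s\Z[\frac1N])$. Apply Proposition~\ref{prop:vas}.
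\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rankone}]
For $q=1,2$ both conditions hold. Indeed, $-I=(A^{-1}B_2)^2\in U_q$, and Euclid's algorithm with least absolute remainders takes the first column of any element of $\Gamma_1^{(1)}(q)$ to $(\pm1,0)$ by means of $A$ and $B_q$.

Let $t\ge2$. If $\Gamma_q=\Gamma_1^{(t)}(s)$, then $U_q$ contains $h(t^k)$ for any $k\ge1$ with $t^k\equiv1\pmod s$, so $U_q\neq\langle A\rangle$.

Conversely, let $V=\smat ub0{1/u}\in U_q\setminus\langle A\rangle$. We claim that $X\ne\Z$. If $u=1$, then $b\in X\setminus\Z$. If $u\ne\pm1$, conjugating $A$ by $V^{\pm1}$ gives $u^{2},u^{-2}\in X$, and one of these is not an integer. If $u=-1$, then $s\mid2$, so $t=1+ks$ for some $k\in\Z$. In this case $B_q^{-1}A^kB_q^t$ has first column $(t,0)$, and the previous case applies to it.

By Lemma~\ref{lem:denominator}, $\Gamma_q$ now contains every matrix of $\SL(2,\Z)$ that is upper unitriangular modulo $s$. Choose an integer $d\equiv1\pmod s$ divisible by $t^2$. Then
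\[
x(q)\,y(d-1)\,A\,B_q=\begin{pmatrix}1+dq+dq^2&1+dq\\ d-1+dq&d\end{pmatrix}
\]
is such a matrix, and $y(d-1)$ is a power of $B_q$. Hence $q\in X$. A second application of Lemma~\ref{lem:denominator}, with $N=t$, gives $\Gamma_q=\Gamma_1^{(t)}(s)$.
\end{proof}

\begin{thebibliography}{DKN17}
\bibitem[Ba64]{Ba64} H. Bass, \emph{$K$-theory and stable algebra}, Publ. Math. IH\'ES 22 (1964), 5--60.
\bibitem[BMS67]{BMS67} H. Bass, J. Milnor and J.-P. Serre, \emph{Solution of the congruence subgroup problem for $\SL_n$ $(n\ge3)$ and $\mathrm{Sp}_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES 33 (1967), 59--137.
\bibitem[DKN17]{DKN17} R. Y. Dryaeva, V. A. Koibaev and Ya. N. Nuzhin, \emph{Full and elementary nets over the quotient field of a principal ideal ring}, Zap. Nauchn. Sem. POMI 455 (2017), 42--51.
\bibitem[Ha26]{Ha26} Y. Hao, \emph{Groups generated by root unipotents: higher-rank and rank-one}, arXiv preprint, July 2026.
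\bibitem[Li81]{Li81} B. Liehl, \emph{On the group $\SL_2$ over orders of arithmetic type}, J. Reine Angew. Math. 323 (1981), 153--171.
\bibitem[Me65]{Me65} J. Mennicke, \emph{Finite factor groups of the unimodular group}, Ann. of Math. 81 (1965), 31--37.
\bibitem[Mo07]{Mo07} D. W. Morris, \emph{Bounded generation of $\SL(n,A)$ (after D. Carter, G. Keller, and E. Paige)}, New York J. Math. 13 (2007), 383--421.
\bibitem[Ni15]{Ni15} B. Nica, \emph{A true relative of Suslin's normality theorem}, Enseign. Math. 61 (2015), 151--159.
\bibitem[NB23]{NB23} C.-F. Nyberg-Brodda, \emph{On congruence subgroups of $\SL_2(\Z[\frac1p])$ generated by two parabolic elements}, arXiv:2312.11258.
\bibitem[Ra92]{Ra92} M. S. Raghunathan, \emph{A note on generators for arithmetic subgroups of algebraic groups}, Pacific J. Math. 152 (1992), 365--373.
\bibitem[Ro96]{Ro96} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, 1996.
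\bibitem[Se70]{Se70} J.-P. Serre, \emph{Le probl\`eme des groupes de congruence pour $\SL_2$}, Ann. of Math. 92 (1970), 489--527.
\bibitem[Ti76]{Ti76} J. Tits, \emph{Syst\`emes g\'en\'erateurs de groupes de congruence}, C. R. Acad. Sci. Paris S\'er. A 283 (1976), 693--695.
\bibitem[Va72]{Va72} L. N. Vaserstein, \emph{On the group $\SL_2$ over Dedekind rings of arithmetic type}, Mat. Sb. 89 (1972), 313--322.
\bibitem[Va73]{Va73} L. N. Vaserstein, \emph{The structure of classical arithmetic groups of rank greater than one}, Mat. Sb. 91 (1973), 445--470.
\bibitem[Ve94]{Ve94} T. N. Venkataramana, \emph{On systems of generators of arithmetic subgroups of higher rank groups}, Pacific J. Math. 166 (1994), 193--212.
\bibitem[Ve22]{Ve22} T. N. Venkataramana, \emph{Unipotent generators for arithmetic groups}, arXiv:2201.00306.
\end{thebibliography}
\end{document}
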